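\documentclass[10pt]{amsart}
\usepackage{fullpage,amssymb,amsmath,amsthm}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\newcommand{\CC}{\mathbb C}\newcommand{\QQ}{\mathbb Q}\newcommand{\ZZ}{\mathbb Z}
\newcommand{\TT}{\mathbb T}\newcommand{\OO}{\mathcal O}
\newcommand{\calG}{\mathcal G}\newcommand{\calI}{\mathcal I}\newcommand{\calP}{\mathcal P}
\newcommand{\calE}{\mathcal E}\newcommand{\calC}{\mathcal C}\newcommand{\calL}{\mathcal L}
\newcommand{\lh}{\widehat\lambda}\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\GL}{GL}\DeclareMathOperator{\SL}{SL}\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\ord}{ord}
\renewcommand{\theenumi}{\roman{enumi}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\begin{document}
\title[Integral points under Runge's condition]{Linear and uniform bounds for integral points on modular curves under Runge's condition}
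\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11G18; Secondary 11G05, 11J91}

\begin{abstract}
Let $X_G$ be a modular curve of level $N$ over a number field $K$, and let $S$ be a set of places of $K$ that satisfies Runge's condition. Zywina proved that the $j$-invariant of an $S$-integral point of $X_G$ has height at most $N^{12}\log N$. We lower this bound to $2500N$. We also show that the height is bounded in terms of $[K:\QQ]$ alone, with no dependence on $N$, $G$ or $S$. The first bound comes from a Fourier analysis of local heights. The second is ineffective and rests on a finiteness theorem for Ramanujan-type expressions for $1/\pi$.
\end{abstract}
\maketitle

\section{Introduction}

Let $N>2$ be an integer and let $G\subseteq\GL_2(\ZZ/N\ZZ)$ be a subgroup with $-I\in G$. We use the conventions of \cite{Zyw}. The modular curve $X_G$ is defined over $K_G=\QQ(\zeta_N)^{\det G}$, the function $j$ on it has degree $\mu$, the poles of $j$ are the \textsf{cusps}, and $Y_G$ is their complement. Let $N_0$ be the level of the inverse image of $G$ in $\SL_2(\ZZ)$. It divides $N$, and $N_0\le\mu$ by a theorem of Larcher \cite{Lar}.

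Take a number field $K\supseteq K_G$ and a finite set $S$ of places of $K$ that includes the infinite ones. The pair $(K,S)$ satisfies \textsf{Runge's condition for $X_G$} when $|S|$ is smaller than the number $\mathfrak c_{G,K}$ of $\Gal(\overline K/K)$-orbits of cusps. Suppose that this holds, and let $P\in Y_G(K)$ be a point for which $j(P)$ lies in the ring $\OO_{K,S}$ of $S$-integers. Using modular units, Bilu and Parent \cite{BP1} bounded the absolute logarithmic height $h(j(P))$ by $36|S|^{|S|/2+1}(N^2|G|/2)^{|S|}\log(2N)$. Zywina \cite{Zyw} replaced the units by functions built from Eisenstein series and obtained
\begin{equation}\label{E:Zyw}
h(j(P))\le 4(\mu+4)^4\log N\le N^{12}\log N.
\end{equation}
We know of no better general bound in the literature. Our first theorem is linear in the level.

\begin{thm}\label{T:linear}
Suppose that $(K,S)$ satisfies Runge's condition for $X_G$. Then every $P\in Y_G(K)$ with $j(P)\in\OO_{K,S}$ satisfies
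\[
h(j(P))\le 2500\,N_0\le 2500\min\{N,\mu\}.
\]
\end{thm}

For fields of bounded degree, our second theorem removes the dependence on the curve altogether.

\begin{thm}\label{T:uniform}
For each $d\ge1$ there is a constant $C(d)$ with the following property. For all $N$ and $G$, and all pairs $(K,S)$ with $[K:\QQ]\le d$ that satisfy Runge's condition for $X_G$, every $P\in Y_G(K)$ with $j(P)\in\OO_{K,S}$ satisfies
\[
h(j(P))\le C(d).
\]
\end{thm}

\begin{remark}\label{R:intro}\hfill
\begin{enumerate}
\item Runge's condition forces $\mu\ge2$. So Theorem~\ref{T:linear} improves both bounds of \eqref{E:Zyw} in every case.
\item By Theorem~\ref{T:uniform}, only finitely many $j$-invariants occur in degree at most $d$, on all modular curves taken together. By Theorem~\ref{T:known}(i) below, the non-CM ones occur only on curves with $\mu$ bounded in terms of $d$. For example, suppose that a non-CM elliptic curve over $K$ with $j\in\OO_{K,S}$ has a cyclic $K$-isogeny of degree $n$, where $n$ has more than $|S|$ divisors. Then $n$ is bounded in terms of $[K:\QQ]$.
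\item The dependence on $d$ cannot be removed. Let $E$ have CM by $\ZZ[2^t\sqrt{-1}]$, let $K$ be the ring class field, which has degree $d=2^t$, and let $S$ be its set of $2^{t-1}$ infinite places. Let $N$ be the product of the first $t$ primes $p\equiv1\pmod 4$. Then $E$ gives a $K$-point of $X_0(N)$, a curve with $2^t$ rational cusps. By \cite{NT}, we have $h(j(E))\gg t\asymp\log d\asymp\log N/\log\log N$.
\item This example suggests that a bound $O(\log N)$ might hold uniformly in $K$. We do not prove this in general. Proposition~\ref{P:weighted} does give $h(j(P))\ll\delta^{-1}\log N$ whenever every union of $|S|$ Galois orbits of cusps has total width at most $(1-\delta)\mu$. Our constant $C(d)$ is not effective.
\end{enumerate}
\end{remark}

\subsection{Overview}
In \S\ref{S:orbits} we restate Runge's condition in terms of Galois orbits of characters of $E[N]$, where $j(E)=j(P)$. In \S\ref{S:Fourier} we take the Fourier transform of the N\'eron local heights on $E[N]$. This amounts to using the Siegel units of Kubert and Lang \cite{KL} with real exponents, which avoids the large integer exponents of \cite{BP1}. The use of positivity on the Fourier side follows Hindry and Silverman \cite{HS}. We prove Theorem~\ref{T:linear} in \S\ref{S:linear} by combining these formulas with the maximum principle.

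In \S\ref{S:Galois} we bound Galois orbits from below when the degree is bounded. In \S\ref{S:uniform} we deduce Theorem~\ref{T:uniform} from a statement about periods of isogenous curves, Theorem~\ref{T:periods}. The idea of playing Runge's method against isogeny estimates, used there, is due to Bilu and Parent \cite{BP2}.

A counterexample to Theorem~\ref{T:periods} expresses $1/\pi$ through values of hypergeometric series very close to the origin, as we show in \S\ref{S:periods}. Such relations go back to Ramanujan, and they were studied with $G$-functions by Andr\'e \cite{And} and Beukers \cite{Beu}. A single relation gives no contradiction, because it involves $\pi$. In \S\ref{S:pi} we eliminate $\pi$ between two relations of very different heights, as in Thue's method. The auxiliary function is modelled on the graded Pad\'e approximations of the Chudnovskys \cite{CC}. The zero estimate adapts Shidlovskii's lemma and an elementary case of Faltings' product theorem \cite{Fal}.

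\subsection{Notation}
For a place $v$ of a number field $K$, the absolute value $|\cdot|_v$ extends a standard one on $\QQ$, and $n_v:=[K_v:\QQ_v]/[K:\QQ]$. The height of a tuple is $h(x)=\sum_vn_v\log\max_i\{1,|x_i|_v\}$.

For a lattice $\Omega\subset\CC$ and a nonzero $\omega\in\Omega$, put $f(\omega):=\operatorname{covol}(\Omega)/|\omega|^2$. If $\omega$ is primitive, then $\Omega=\omega(\ZZ\tau+\ZZ)$ with $\operatorname{Im}\tau=f(\omega)$. Let $y(\Omega)\ge\sqrt3/2$ be the value of $f$ at a shortest vector. With $q=e^{2\pi i\tau}$, let $\Delta(\tau)=q\prod_{k\ge1}(1-q^k)^{24}$. For $y=\operatorname{Im}\tau\ge\sqrt3/2$, the $q$-expansions give
\begin{equation}\label{E:q}
\big|\log|\Delta(\tau)|+2\pi y\big|\le0.11\quad\text{and}\quad|j(\tau)-q^{-1}|\le2079.
\end{equation}

\section{Background: cusps and Galois orbits}\label{S:orbits}

Let $E$ be an elliptic curve over a number field $K$. Let $S_E$ consist of the infinite places and the places with $|j(E)|_v>1$. For $N\ge2$, put $V=V_N:=\Hom(E[N],\ZZ/N\ZZ)$ and let $V^*$ be its set of elements of order $N$. Let $G_{E,N}\subseteq\GL(V)$ be generated by $-1$ and the image of $\Gal(\overline K/K)$. We say that $E$ is \textsf{Runge of level $N$} if $G_{E,N}$ has more than $|S_E|$ orbits on $V^*$.

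\begin{lemma}\label{L:translate}
Let $P$ be as in Theorem~\ref{T:linear}, with $j(P)\notin\{0,1728\}$. Then $N_0\ge2$, and any elliptic curve $E/K$ with $j(E)=j(P)$ is Runge of level $N_0$.
\end{lemma}
\begin{proof}
Let $D\subseteq(\ZZ/N\ZZ)^\times$ be the image of the cyclotomic character of $K$, and put $G_K:=\{g\in G:\det g\in D\}$. Let $\mathcal F_N$ be the modular function field of level $N$, as in \cite[\S2]{Zyw}. The extension $K\mathcal F_N/K(j)$ has group $\{g:\det g\in D\}/\{\pm I\}$, and $K(X_G)$ is the field fixed by $G_K$. The place given by $q$-expansion has a decomposition group made up of the elements of the form $\pm\left(\begin{smallmatrix}1&*\\0&*\end{smallmatrix}\right)$. So the Galois orbits of cusps correspond to the $G_K$-orbits on column vectors of order $N$. An orbit of cusps of total width $w$ corresponds to a proportion $w/\mu$ of these vectors.

The kernel of $\SL_2(\ZZ/N\ZZ)\to\SL_2(\ZZ/N_0\ZZ)$ lies in $G_K$. It is transitive on the vectors of order $N$ with a given reduction modulo $N_0$. Hence $G_K$ also has $\mathfrak c_{G,K}\ge2$ orbits on the vectors of order $N_0$ in $(\ZZ/N_0\ZZ)^2$.

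In a suitable basis, Galois acts on $E[N]$ through the transpose of $G$ \cite[Remark~1.2(vi)]{Zyw}. It therefore acts on $V_N$ through $G_K$. Since $S_E\subseteq S$, the lemma follows.
\end{proof}

As $h(1728)<8$, it is enough to prove both theorems for $h(j(E))$, where $E$ is Runge.

Extend each $v\in S_E$ to $\overline K$. We attach to it an element $\chi_v\in V^*$ and a number $\ell_v>0$.
\begin{itemize}
\item If $v$ is finite, use the Tate uniformization $E(\overline K_v)=\overline K_v^\times/q^\ZZ$. Put $\chi_v(u):=N\log|u|_v/\log|q|_v$ and $\ell_v:=-\log|q|_v=\log|j(E)|_v$. The orbit of $\chi_v$ does not depend on any choices.
\item If $v$ is infinite, write $E(\CC)=\CC/\Omega_v$. The intersection pairing identifies $\Omega_v/N\Omega_v$ with $V$. Let $\chi_v$ be the class of a shortest vector, and put $\ell_v:=2\pi y(\Omega_v)$.
\end{itemize}
A subset $O\subseteq V^*$ is \textsf{stable} if it is a nonempty union of $G_{E,N}$-orbits. For such a set, define
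\[
\nu(O):=|O|/|V^*|,\qquad h_O:=\sum_{v\in S_E,\ \chi_v\in O}n_v\ell_v,\qquad h_0:=\sum_{v\in S_E}n_v\ell_v.
\]
From \eqref{E:q} we obtain
\begin{equation}\label{E:h0}
h_0-8\le h(j(E))\le h_0+3.
\end{equation}

\section{Fourier analysis of local heights}\label{S:Fourier}

In this section and the next, we fix $E/K$ and $N\ge2$ and write $G:=G_{E,N}$. For a function $F$ on $V^*$, we denote its average over $O$ by $F(O)$.

Let $\lambda_v$ be the N\'eron local height, normalized as in \cite[Chapter VI]{Sil}. For $\chi\in V^*$, define
\[
\lh_v(\chi):=12\sum_{T\in E[N]-\{0\}}\lambda_v(T)\big(\cos(2\pi\chi(T)/N)-1\big).
\]
If $O$ is stable, then $\lh_v(O)$ does not depend on how $v$ is extended to $\overline K$. Torsion points have canonical height $0$, so
\begin{equation}\label{E:product}
\sum_vn_v\,\lh_v(O)=0.
\end{equation}
For $\chi',\chi\in V^*$, put $\beta(\chi',\chi):=\frac{3N^2}{\pi^2}\sum n^{-2}$, where the sum is over the $n\in\ZZ$ with $n\chi'=\chi$.

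\subsection{Finite places}

\begin{lemma}\label{L:finite}
If $v$ is finite, then $\lh_v(\chi)=\ell_v(\beta(\chi_v,\chi)-1)+r_v(\chi)$ with $24\log|N|_v\le r_v(\chi)\le0$. The first term is omitted when $v\notin S_E$.
\end{lemma}
\begin{proof}
Let $B_2(x)=\frac1{2\pi^2}\sum_{n\ne0}n^{-2}e^{2\pi inx}$ be the periodic Bernoulli function. By \cite[VI.4.1 and VI.4.2]{Sil}, we have $\lambda_v(T)=\frac12B_2(\chi_v(T)/N)\ell_v+i_v(T)$ with $i_v(T)\ge0$, again with no first term when $v\notin S_E$.

If $v\in S_E$, then $i_v(T)=-\log|1-\zeta|_v$ when $T$ is an $N$-th root of unity $\zeta$, and $i_v(T)=0$ otherwise. If $v\notin S_E$, then $i_v(T)=\frac12\log\max\{1,|x(T)|_v\}$ on a model with good reduction, and the polynomial $N^2\prod_{T\neq0}(X-x(T))$ has Gauss norm $1$. In both cases $\sum_Ti_v(T)=-\log|N|_v$, which gives the bounds on $r_v$. The main term comes from the Fourier series of $B_2$ and the orthogonality of characters.
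\end{proof}

\subsection{Infinite places}
Here $\Omega\subset\CC$ is any lattice with an identification $\Omega/N\Omega=V$, and $\lh$ is formed from the local height $\lambda$ of $\CC/\Omega$. Fix a primitive $\omega\in\Omega$, not necessarily a shortest one. Scale so that $\omega=1$ and $\Omega=\ZZ\tau+\ZZ$, and put $y:=\operatorname{Im}\tau=f(\omega)$. For the class $\chi\in V$ of $a\tau+b$ and an integer $m\ne0$, define
\begin{gather*}
P_m:=\sum_{k\in\ZZ}e^{-2\pi|km|y/N}e^{2\pi ik(m\operatorname{Re}\tau+b)/N}>0,\qquad
\Theta_0(\chi):=\lim_{M\to\infty}\Big(\sum_{\substack{0<|m|\le MN\\m\equiv a\bmod N}}\frac{6N}{|m|}-\sum_{m=1}^M\frac{12}m\Big),\\
\Theta(\chi):=\Theta_0(\chi)+6N\sum_{m\ne0,\ m\equiv a\bmod N}\frac{P_m-1}{|m|}.
\end{gather*}

\begin{lemma}\label{L:infinite}
For $\chi\in V^*$, we have $\lh(\chi)=\log|\Delta(\tau)|+2\pi y\,\beta(\omega,\chi)+\Theta(\chi)$.
\end{lemma}
\begin{proof}
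Kronecker's second limit formula says that $\lambda(T)=\frac1{2\pi}\sum_{\xi\in\Omega-\{0\}}f(\xi)\cos(2\pi\xi(T)/N)$. Here one sums over $\xi=m\tau+n$ with $|m|\le MN$ and lets $M\to\infty$. By orthogonality,
\[
\lh(\chi)=\frac{6N^2}\pi\lim_{M\to\infty}\Big(\sum_{\xi\equiv\chi}f(\xi)-\sum_{\xi\equiv0}f(\xi)\Big).
\]
In the first sum, the row $m=0$ contributes $2\pi y\,\beta(\omega,\chi)$. For $m\neq0$, Poisson summation gives $\sum_{n\equiv b}f(m\tau+n)=\pi P_m/(N|m|)$. The same formula shows that $6N^2/\pi$ times the second sum is $\sum_{m=1}^M12/m-\log|\Delta(\tau)|+o(1)$.
\end{proof}

\begin{lemma}\label{L:Theta}
Let $G_\omega\subseteq G$ be the stabilizer of the class of $\omega$.
\begin{enumerate}
\item We have $0\le\Theta_0\le6N+5$.
\item If $O$ is stable, then $|\Theta(O)-\Theta_0(O)|\le2\pi N^2/(|G_\omega|\,y)$.
\item If $\omega$ is a shortest vector, then $\Theta\ge-2$ and $\sum_{\chi\in V}\Theta(\chi)\le N^2(12\log N+1)$.
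\end{enumerate}
\end{lemma}
\begin{proof}
(i) If $N\mid a$, then $\Theta_0(\chi)=0$. Otherwise let $x\in[1/N,1/2]$ be the distance from $a/N$ to $\ZZ$. Then $\Theta_0(\chi)-6/x=6\sum_{k\ge1}(\frac1{k+x}+\frac1{k-x}-\frac2k)$, which lies between $0$ and $6(4\log2-2)<5$.

(ii) The elements of $G_\omega$ act by $(a,b)\mapsto(\alpha a,b+\gamma a)$. Let $A$ be the group of the $\alpha$ that occur. The elements with $\alpha=1$ are given by the multiples $\gamma$ of some divisor $w$ of $N$, so $|G_\omega|=|A|N/w$. It suffices to bound the average of $\Theta-\Theta_0$ over the $G_\omega$-orbit of one class $(a,b)$. Put $g:=\gcd(a,N)$.

Averaging over the elements with $\alpha=1$ removes the terms of $P_m$ with $N\nmid kmw$. The remaining $k$ are the multiples of $N/\gcd(mw,N)\ge N/(gw)$. So the average of $P_m-1$ has absolute value at most $2\sum_{k\ge1}e^{-2\pi k|m|y/(gw)}\le gw/(\pi|m|y)$. As $\alpha$ runs over $A$, the residue $\alpha a$ is a multiple of $g$ and takes each value at most $g$ times. The average over the orbit is therefore at most
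\[
6N\cdot\frac g{|A|}\sum_{m\ne0,\ g\mid m}\frac{gw}{\pi m^2y}=\frac{2\pi Nw}{|A|\,y}=\frac{2\pi N^2}{|G_\omega|\,y}.
\]

(iii) If $N\nmid a$, then $\Theta_0(\chi)\ge6/x$ absorbs one term with $|m|=xN$, since $P_m>0$. In all cases, the $k$-th smallest remaining value of $|m|/N$ is at least $k/2$. Since $P_m-1\ge-2e^{-2\pi|m|y/N}$ and $y\ge\sqrt3/2$, we get $\Theta\ge-24\sum_{k\ge1}e^{-\pi ky}/k>-2$. Summing the definition of $\Theta$ over all $a$ and $b$ gives $N^2(12\log N-2\pi y-\log|\Delta(\tau)|)$, and we conclude by \eqref{E:q}.
\end{proof}

\subsection{Global consequences}
Take $\omega$ to be a shortest vector. By \eqref{E:q} and Lemmas~\ref{L:infinite} and \ref{L:Theta}(iii), every infinite place $v$ satisfies
\begin{equation}\label{E:rv}
\lh_v(\chi)=\ell_v(\beta(\chi_v,\chi)-1)+r_v(\chi),\qquad r_v\ge-3,\qquad\sum_{\chi\in V^*}|r_v(\chi)|\ll N^2\log N.
\end{equation}

\begin{prop}\label{P:lower}
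If $O$ is stable, then $\dfrac{6N^2}{\pi^2|O|}\,h_O\le h_0+24\log N+3$.
\end{prop}
\begin{proof}
Insert Lemma~\ref{L:finite} and \eqref{E:rv} into \eqref{E:product}. In the sum defining $\beta$, keep only the terms $n=\pm1$.
\end{proof}

To isolate these terms exactly, let $\boldsymbol\mu$ be the M\"obius function and define
\[
F^\flat(\chi):=\frac{\zeta(2)|V^*|}{N^2}\sum_{k\ge1,\ \gcd(k,N)=1}\frac{\boldsymbol\mu(k)}{k^2}\,F(k^{-1}\chi).
\]
Since $\sum\boldsymbol\mu(k)k^{-2}=6/\pi^2$ and $\sum|\boldsymbol\mu(k)|k^{-2}=15/\pi^2$, the positive coefficients here add up to at most $7/4$ and the negative ones to at least $-3/4$. Let $O$ be stable. M\"obius inversion gives $1^\flat=1$ and $\beta(\chi',\cdot)^\flat(O)=\mathbf 1_O(\chi')/\nu(O)$. Each $k^{-1}O$ is stable, so \eqref{E:product} also holds for $\lh_v^\flat$.

\begin{prop}\label{P:weighted}
If $O$ is stable, then $|h_O-\nu(O)h_0|\ll\log N$, with an absolute constant.
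\end{prop}
\begin{proof}
We have $h_O/\nu(O)-h_0+\sum_vn_vr_v^\flat(O)=0$. Multiply by $\nu(O)$, and use Lemma~\ref{L:finite}, \eqref{E:rv} and $|V^*|\gg N^2$.
\end{proof}

For a lattice $\Omega$ as above, define $\calE_O(\Omega):=\lh^\flat(O)-\log(y^6|\Delta(\tau)|)$. This does not depend on the choice of $\omega$. So for \emph{every} primitive $\omega\in\Omega$, Lemmas~\ref{L:infinite} and \ref{L:Theta} give
\begin{equation}\label{E:EO}
\calE_O(\Omega)\le\frac{2\pi f(\omega)}{\nu(O)}\mathbf 1_O(\omega)-6\log f(\omega)+\frac74(6N+5)+\frac{5\pi N^2}{|G_\omega|f(\omega)}.
\end{equation}

\section{Proof of Theorem~\ref{T:linear}}\label{S:linear}

Let $E$ be Runge of level $N\ge2$ and suppose that $h(j(E))>2500N$. By Lemma~\ref{L:translate}, it suffices to reach a contradiction. For infinite $v$, take $\Omega_v=\ZZ\tau_v+\ZZ$ with $y_v:=\operatorname{Im}\tau_v=y(\Omega_v)$. Define
\[
d:=[K:\QQ],\qquad Q:=\frac{N^4}{d\,|G|},\qquad h^*:=\sum_{v\in S_E,\ v\nmid\infty}n_v\ell_v-\sum_{v\mid\infty}n_v\log(y_v^6|\Delta(\tau_v)|).
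\]
By \eqref{E:h0}, we have $h_0\ge2498N$. By \eqref{E:q} and the inequality $6\log y\le0.06y+21.7$, we have $h^*\ge0.99h_0-22$. Therefore
\begin{equation}\label{E:hstar}
h^*\ge0.98h_0\ge2448N\quad\text{and}\quad h_0+24\log N+3\le1.01h_0\le1.04h^*.
\end{equation}

\begin{lemma}\label{L:Q}
We have $Q\le2.5Nh^*$.
\end{lemma}
\begin{proof}
First suppose that $S_E$ has no finite place. The union $O$ of the orbits of all the $\chi_v$ has at most $d|G|$ elements, and $h_O=h_0$. Proposition~\ref{P:lower} and \eqref{E:hstar} give $Q\le2N^2$, which suffices.

Now let $v\in S_E$ be finite, and let $n\ge1$ be the normalized valuation of the Tate parameter $q\in K_v$. Over $K_v$, the curve $E$ is a quadratic twist of the Tate curve. Since $-1\in G$, the stabilizer of $\chi_v$ in $G$ contains a copy of $\Gal(K_v(\zeta_N,q^{1/N})/K_v)$. This extension has ramification index at least $N/n$. So $O:=G\chi_v$ satisfies $|O|\le n|G|/N$, while $h_O\ge n(\log2)/d$. Proposition~\ref{P:lower} and \eqref{E:hstar} give $\frac{6\log2}{\pi^2}\cdot\frac QN\le1.04h^*$.
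\end{proof}

\begin{lemma}\label{L:Runge}
We have $h^*\le790\,Q/h^*+52N$.
\end{lemma}
\begin{proof}
Put $t:=dh^*/4$ and $\eps:=395Q/h^*+10.5N+9+12\log N$. For a primitive $\omega\in\Omega$, put $F(\omega):=2\pi f(\omega)/\nu(G\omega)$. If $F(\omega)\ge t$, then $f(\omega)\ge N^{-2}$ and $|G_\omega|f(\omega)\ge t|G|/(2\pi N^2)$. By \eqref{E:EO}, every orbit $O$ then satisfies
\begin{equation}\label{E:deep}
\calE_O(\Omega)\le\mathbf 1_O(\omega)F(\omega)+\eps.
\end{equation}

Call an infinite place $v$ \textsf{deep} if some primitive $\omega\in\Omega_v$ has $F(\omega)\ge t$. In that case mark the orbit of one such $\omega$. Also mark the orbit of $\chi_v$ for each finite $v\in S_E$. Let $k$ be the number of infinite places that are not deep. Since $E$ is Runge, there is a set $\mathcal B$ of $k+1$ unmarked orbits. Put $\Phi:=\sum_{O\in\mathcal B}\calE_O$. Formula \eqref{E:product} for $\lh_v^\flat$ and Lemma~\ref{L:finite} give
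\begin{equation}\label{E:sumB}
(k+1)h^*\le\sum_{v\mid\infty}n_v\Phi(\Omega_v)+18(k+1)\log N.
\end{equation}
If $v$ is deep, then $\Phi(\Omega_v)\le(k+1)\eps$ by \eqref{E:deep}.

Suppose that $v$ is not deep. Deform $\Omega_v$ to $\ZZ\tau+\ZZ$, keeping the classes of the two basis vectors in $V$ fixed. Then $\Phi$ becomes a $\Gamma(N)$-invariant function of $\tau$. It is strictly subharmonic, since $\calE_O+6\log\operatorname{Im}\tau$ is harmonic by Lemma~\ref{L:infinite}. The set of $\tau$ with $F(\omega)\le t$ for all primitive $\omega$ contains $\tau_v$ and is compact modulo $\Gamma(N)$. The maximum of $\Phi$ on this set is attained on its boundary, where $F(\omega)=t$ for some $\omega$. So \eqref{E:deep} gives $\Phi(\Omega_v)\le t+(k+1)\eps$.

Since $n_vt\le h^*/2$, inequality \eqref{E:sumB} now yields $h^*/2\le\eps+18\log N\le395Q/h^*+26N$.
\end{proof}

The two lemmas give $h^*\le2027N$. This contradicts \eqref{E:hstar} and proves Theorem~\ref{T:linear}.

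\section{Galois orbits in bounded degree}\label{S:Galois}

Fix $d\ge1$. In this section and the next, $E$ is a non-CM elliptic curve over a field $K$ of degree at most $d$, and implied constants depend only on $d$.

\subsection{Known results}
We write $h_F$ for the stable Faltings height. It satisfies $h_F(E)\le h(j(E))/12+O(1)$.

\begin{thm}\label{T:known}
Let $A$ be a non-CM elliptic curve over a number field $k$ of degree $n$. Put $H:=\max\{1,h_F(A),\log n\}$.
\begin{enumerate}
\item \textup{(Lombardo \cite[Theorem 1.1]{Lom})} The adelic Galois image of $A$ has index at most $\gamma_1(nH)^{\gamma_2}$ in $\GL_2(\widehat\ZZ)$, where $\gamma_1$ and $\gamma_2$ are absolute constants.
\item \textup{(Gaudron--R\'emond \cite[Th\'eor\`eme 1.4]{GR})} If $A'/k$ is isogenous to $A$, then there is an isogeny between them of degree at most $10^{13}n^2H^2$.
\item \textup{(Pazuki \cite[Theorem 1.1]{Paz})} If $A\to A'$ is an isogeny of degree $m$, then $|h(j(A))-h(j(A'))|\le10+12\log m$.
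\item \textup{(Cadoret--Tamagawa \cite{CT}; see also \cite[Theorem 2.3]{CP})} For each prime $\ell$, the index of the $\ell$-adic Galois image of $A$ is bounded in terms of $\ell$ and $n$.
\item \textup{(Banwait--Derickx \cite[Corollary 1.5]{BD})} If $A$ has a point of prime order $p$ over an extension of $k$ that is unramified above $p$, then $p\le(3^{12n}+1)^{2^n}$.
\end{enumerate}
\end{thm}

\subsection{Orbits of inertia}
Let $\TT:=\varprojlim V_N=\prod_p\TT_p$. The Weil pairing identifies $\TT$ with a cyclotomic twist of the Tate module of $E$. So sublattices $\Lambda\subseteq\TT$ correspond to isogenies $E_\Lambda\to E$, and $E_\Lambda$ is defined over any field whose Galois group stabilizes $\Lambda$. The elements $\chi_v$ lift naturally to $\TT$. For infinite $v$ we have $\TT=\Omega_v\otimes\widehat\ZZ$, and $E_\Lambda$ has period lattice $\Omega_v\cap\Lambda$.

Let $\calG\subseteq\GL(\TT)$ be generated by $-1$ and the Galois image. For a lattice $\Lambda$ over $\ZZ_p$ or $\widehat\ZZ$, let $\nu_\Lambda$ be the Haar measure that gives mass $1$ to the set of primitive vectors of $\Lambda$.

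The field $K':=K(E[3])$ has degree at most $d':=48d$, and $E$ is semistable over $K'$ away from $3$. Let $p_0$ be sufficiently large in terms of $d$. For $p>p_0$, let $\calI_p\subseteq\GL(\TT_p)$ be the closed subgroup generated by all the inertia groups of $K'$ above $p$. It is normalized by $\calG$. Put $c:=(2d')^{-2}$.

\begin{lemma}\label{L:local}
Take a prime $p>p_0$.
\begin{enumerate}
\item The homothety classes of $\calI_p$-stable lattices form a path, of finite length $l_p\ge0$, in the tree of $\GL_2(\QQ_p)$.
\item For each nonzero $b\in\TT_p$, the $\ZZ_p$-span $\Lambda_b$ of $\calI_pb$ is a lattice, and $\nu_{\Lambda_b}(\calI_pb)\ge c$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\Lambda$ be a stable lattice and put $\overline\Lambda:=\Lambda/p\Lambda$. We will prove two claims: $\calI_p$ does not act on $\overline\Lambda$ by scalars, and $\nu_\Lambda(\calI_pb)\ge c$ whenever $\calI_pb$ spans $\Lambda$.

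These imply the lemma. By the first claim, each stable vertex has at most two stable neighbours, so the stable vertices form a path. The group $\calI_p$ is not scalar and is normalized by an open subgroup of $\GL(\TT_p)$, so it stabilizes no line. Hence the path is finite and $\Lambda_b$ has rank $2$.

\emph{Case 1: $E$ is supersingular at some place of $K'$ above $p$.} Let $I$ be the inertia group there. Let $F$ be the corresponding maximal unramified local field, with normalized valuation $\ord$. Then $\Lambda$ corresponds to a curve over $F$ whose $p$-power torsion lies in its formal group. We identify these torsion points with their parameters.

The product of the points of order $p$ has valuation $\ord(p)\le d'$. So they form at most $d'$ orbits under $I$. Also, each such point $T_1$ has normalized valuation at most $d'<p$ in $F(T_1)$, since this is the valuation of its norm. We have $\ord(T_1)\le d'/(p-1)<1$. Modulo the maximal ideal, $[p](X)$ is a unit times $X^{p^2}$. So if $p^{n-1}T_n=T_1$, then $\ord(T_n)=\ord(T_1)/p^{2n-2}$, and hence $[F(T_n):F(T_1)]=p^{2n-2}$.

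Thus the number of $I$-orbits of points of order $p^n$ does not depend on $n$. By Burnside's lemma, a finite module and its dual have equally many orbits. So $I$ has at most $d'$ orbits on the primitive vectors of $\Lambda$, and each is the full inverse image of an orbit in $\overline\Lambda$. In particular, $I$ does not act on $\overline\Lambda$ by scalars.

If wild inertia acts trivially on $\overline\Lambda$, then the image of $I$ is cyclic, of order prime to $p$ and at least $(p^2-1)/d'>p-1$. It lies in a nonsplit Cartan subgroup and acts freely on $\overline\Lambda-\{0\}$. Otherwise wild inertia fixes a unique line. The scalars then permute the $I$-orbits off this line transitively, so each of them has at least $(p^2-p)/d'$ elements. Either way, if $\calI_pb$ spans $\Lambda$, then it contains an $I$-orbit of measure at least $1/(2d')$.

\emph{Case 2: $E$ is ordinary or multiplicative at every place of $K'$ above $p$.} Each inertia group is triangular with diagonal characters $1$ and $\det$. Its determinants form a subgroup $U\subseteq\ZZ_p^\times$ of index at most $d'$. It is generated by the elements whose determinant generates $U$ topologically, and such an element has distinct eigenvalues modulo $p$. So $\calI_p$ is generated by groups of the form $\{1+(x-1)\eps:x\in U\}$, where $\eps$ is an idempotent of rank $1$ on $\Lambda$. This proves the first claim.

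These idempotents do not all have the same image in $\overline\Lambda$. If they did, the composition factors of $E[p]$ under $\calI_p$ would be the trivial character and the nontrivial cyclotomic character. An eigenline of $\calI_p$ in $E[p]$ would then be defined over $K'$. So $E$, or its quotient by this line, would contradict Theorem~\ref{T:known}(v).

Suppose that $\calI_pb$ spans $\Lambda$, and let $\bar b\in\overline\Lambda$ be the image of $b$. Choose $(\eps,U)$ with $\eps\bar b\ne0$, and put $b_x:=b+(x-1)\eps b$. Choose $(\eps',U')$ with $\eps'\overline\Lambda\ne\eps\overline\Lambda$. If $\bar b\in\eps\overline\Lambda$, we also require that $\eps'\bar b\ne0$, which is possible because $\bar b$ generates $\overline\Lambda$. Then $\eps'\bar b_x\ne0$ for all $x$ outside one residue class modulo $p$.

The orbit $\calI_pb$ contains $(1-\eps')b_x+x'\eps'b_x$ for all $x\in U$ and $x'\in U'$. The first summand is an affine function of $x$ whose slope is nonzero modulo $p$. The sets $U$ and $U'$ have additive measure at least $1/(2d')$, even after one residue class is removed. So the orbit has measure at least $c$.
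\end{proof}

\subsection{Adelic orbits}
From now on, let $N$ be the level of $\calG\cap\SL(\TT)$ and let $\calP$ be the set of primes $p>p_0$ that divide $N$. A lattice $\prod_p\Lambda_p\subseteq\TT$ is \textsf{admissible} if $\Lambda_p$ is $\calI_p$-stable for $p\in\calP$ and $\Lambda_p=\TT_p$ for $p\notin\calP$. For a primitive $b=(b_p)\in\TT$, let $\Lambda_b$ be the admissible lattice with components $\Lambda_{b_p}$ at $p\in\calP$. We have $\Lambda_{gb}=g\Lambda_b$ for $g\in\calG$.

For $p\in\calP$, let $\calG_{b,p}\subseteq\calG$ be the subgroup that fixes $b_\ell$ for all $\ell\in\calP$ with $\ell>p$. We call $p$ \textsf{active} for $b$ if $\calG_{b,p}$ is not transitive on the primitive vectors of $\TT_p$. The number $k(b)$ of active primes depends only on the orbit $\calG b$.

Let $r$ be the number of $p\in\calP$ with $l_p\ge1$. For such a prime, $\calG$ preserves a set of one or two lines in $\TT_p/p\TT_p$, so $p$ is active. Hence $r\le k(b)\le|\calP|$.

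\begin{lemma}\label{L:global}
For every primitive $b\in\TT$, we have $\nu_\TT(\calG b)\gg c^{k(b)}/[\TT:\Lambda_b]$.
\end{lemma}
\begin{proof}
The projection of $\calG b$ to $\prod_{p\in\calP}\TT_p$ has measure $\prod_{p\in\calP}\nu_{\TT_p}(\calG_{b,p}b_p)$. Take $p\in\calP$. An inertia group of $K'$ above $p$ acts unipotently on $\TT_\ell$ for $\ell>p$, and hence through a pro-$\ell$ group. The order of $\GL_2(\ZZ_p)$ involves no prime larger than $p$. So the image of $\calG_{b,p}$ in $\GL(\TT_p)$ contains $\calI_p$. By Lemma~\ref{L:local}, the factor at an active prime is at least $c/[\TT_p:\Lambda_{b_p}]$. The other factors equal $1$.

It remains to treat the primes outside $\calP$. View $\SL(\TT_\ell)$ as a factor of $\SL(\TT)$. If $\ell\nmid N$, it lies in $\calG$. So it suffices to show, for $\ell\le p_0$, that $\calG$ contains an open subgroup of $\SL(\TT_\ell)$ of bounded level.

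Let $\mathcal S$ be a pro-$\ell$ Sylow subgroup of $\calG$. For $p\ne\ell$, its image in $\GL(\TT_p)$ is a finite $\ell$-group, and so has an abelian subgroup of index at most $2$. Hence the commutators $[g^2,g'^2]$ with $g,g'\in\mathcal S$ lie in the factor $\SL(\TT_\ell)$. By Theorem~\ref{T:known}(iv), the image of $\mathcal S$ in $\GL(\TT_\ell)$ contains $1+\ell^aM_2(\ZZ_\ell)$ with $a\ll1$. Taking $g$ diagonal and $g'$ elementary at $\ell$, we obtain all elementary matrices of some bounded level. These generate the required subgroup.
\end{proof}

\section{Proof of Theorem~\ref{T:uniform}}\label{S:uniform}

We will use the following result, which is proved in \S\ref{S:periods}.

\begin{thm}\label{T:periods}
For $d\ge1$ and $\kappa>0$, there is a number $H_0$ with the following property. Let $\Omega\subseteq\Omega'$ be lattices for which the isogeny $\CC/\Omega\to\CC/\Omega'$ has a model over a number field of degree at most $d$. Suppose that for some $H\ge H_0$ we have
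\[
h(j(\Omega))\le H,\qquad\log[\Omega':\Omega]\le H,\qquad y(\Omega)\ge\kappa H,\qquad y(\Omega')\ge\kappa H.
\]
Then the shortest vectors of $\Omega$ and $\Omega'$ are rational multiples of one another.
\end{thm}

There are only finitely many CM $j$-invariants of degree at most $d$. So if Theorem~\ref{T:uniform} fails, Lemma~\ref{L:translate} gives a sequence of non-CM curves $E/K$ with $h:=h(j(E))\to\infty$ for which $\calG$ has more than $|S_E|$ orbits of primitive vectors. All asymptotic statements below refer to this sequence, and $h$ is taken to be large.

The level of a congruence subgroup containing $-I$ is at most its index \cite{Lar}. So Theorem~\ref{T:known}(i) gives $2\le N\le h^{O(1)}$, and hence $|\calP|=o(\log h)$.

The group $\calG$ acts on each of the paths of Lemma~\ref{L:local}. So the subgroup $\calG_1$ that stabilizes every admissible lattice has index at most $2^r=h^{o(1)}$. It contains $-1$, and we let $K_1/K$ be the corresponding extension. It also contains the principal congruence subgroup of level $N$ in $\SL(\TT)$, since that group acts on the path at $p$ through a pro-$p$ group.

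For admissible $\Lambda$ and $\Lambda'$, let $\delta(\Lambda,\Lambda')$ be the degree of the cyclic isogeny between $E_\Lambda$ and $E_{\Lambda'}$. Its $p$-adic valuation is the distance between $\Lambda_p$ and $\Lambda'_p$ in the tree, and its largest value is $\calL:=\prod_{p\in\calP}p^{l_p}$. Theorem~\ref{T:known}(ii) and (iii) give $\calL\ll4^r(h+\log\calL)^2$. Therefore
\begin{equation}\label{E:diam}
\calL\le h^{2+o(1)}\quad\text{and}\quad h(j(E_\Lambda))=h+O(\log h)\ \text{ for all admissible }\Lambda.
\end{equation}

Call a $\calG$-orbit of primitive vectors \textsf{free} if it contains no $\chi_v$ with $v$ finite. By assumption, there are more free orbits than infinite places of $K$. Recall that an isogeny of Tate curves has the form $u\mapsto u^n$. It sends the vector $\chi_v$ of its source to $n$ times that of its target.

\begin{lemma}\label{L:notfree}
If $\calG b$ is not free, then $\delta(\Lambda_b,\Lambda)\le h^{1+o(1)}$ for every admissible $\Lambda$.
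\end{lemma}
\begin{proof}
We may assume that $b=\chi_v$ with $v$ finite. After scaling, $\Lambda\subseteq\Lambda_b$ and the quotient is cyclic of order $n:=\delta(\Lambda_b,\Lambda)$. No proper $\calI_p$-stable sublattice of $\Lambda_{b_p}$ contains $b_p$, so $b$ generates this quotient. At $v$, the isogeny $E_\Lambda\to E_{\Lambda_b}$ is therefore $u\mapsto u^{\pm n}$. It has degree $n$, so the Tate parameter of $E_{\Lambda_b}$ is the $n$-th power of that of $E_\Lambda$. Hence $h(j(E_{\Lambda_b}))\ge n(\log2)/[K_1:\QQ]$. Now use \eqref{E:diam}.
\end{proof}

\begin{lemma}\label{L:free}
Let $O$ be a free orbit. Then there are an infinite place $v$ of $K$ and a vector $\omega\in\Omega_v\cap O$ such that $\omega$ is a shortest vector of $\Omega_v\cap\Lambda_\omega$ and
\[
y_\omega:=y(\Omega_v\cap\Lambda_\omega)\gg(c/2)^{k(\omega)}h=h^{1-o(1)}.
\]
\end{lemma}
\begin{proof}
Take $b\in O$ and put $O_1:=\calG_1b\subseteq\Lambda_b$. By Lemma~\ref{L:global}, the measure $\nu_1:=\nu_{\Lambda_b}(O_1)$ satisfies $\nu_1\gg2^{-r}c^{k(b)}\ge(c/2)^{k(b)}$. A primitive vector of $\Lambda_b$ that is congruent modulo $N\Lambda_b$ to an element of $O_1$ is primitive in $\TT$, and hence lies in $O_1$. So we may apply Proposition~\ref{P:weighted} to the curve $E_{\Lambda_b}/K_1$ at level $N$. With \eqref{E:h0} and \eqref{E:diam}, it gives $h_{O_1}\ge\nu_1h/2$.

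No finite place contributes to $h_{O_1}$. Indeed, the vector attached to $E_{\Lambda_b}$ at such a place is an integer multiple of the one attached to $E$. If it were in $O_1$, the two would agree up to sign, and $O$ would not be free. So some infinite place $w$ of $K_1$ has its shortest vector in $O_1$ and satisfies $\ell_w\ge\nu_1h/2$. To finish, apply an element of $\Gal(\overline K/K)$ that carries the chosen extension of $w$ to the chosen extension of the place $v$ below it.
\end{proof}

Choose such a pair $(v,\omega)$ for each free orbit. Suppose that two free orbits give the same place $v$, with vectors $\omega$ and $\omega'$. These are primitive in $\Omega_v$ and $\omega'\ne\pm\omega$, so they are linearly independent. Scale $\Omega_v\cap\Lambda_{\omega'}$ to a sublattice of $\Omega_v\cap\Lambda_\omega$ of index $\delta(\Lambda_\omega,\Lambda_{\omega'})$. The product of the lengths of two independent vectors of a lattice is at least its covolume, so
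\begin{equation}\label{E:far}
\delta(\Lambda_\omega,\Lambda_{\omega'})\ge y_\omega y_{\omega'}\ge h^{2-o(1)}.
\end{equation}
The three distances between three points of a path add up to at most twice its length. So three free orbits with the same place would give $h^{6-o(1)}\le\calL^2$, contrary to \eqref{E:diam}. Thus \emph{there are at most $2d$ free orbits}.

By the pigeonhole principle, two free orbits do give the same place. Fix their vectors $\omega$ and $\omega'$. We claim that $k(\omega)\le2d+4$.

For each prime $p$ that is active for $\omega$, form $b^{(p)}$ from $\omega$ by replacing $\omega_p$ with a primitive vector outside $\calG_{\omega,p}\omega_p$. Then $p$ is the largest prime in $\calP$ for which $(b^{(p)}_\ell)_{\ell\in\calP,\,\ell\ge p}$ is not in the orbit of $(\omega_\ell)_{\ell\in\calP,\,\ell\ge p}$. So the vectors $b^{(p)}$ lie in distinct orbits. By \eqref{E:diam}, all but at most four primes have $p^{l_p}\le h^{1/2}$. For these, \eqref{E:far} gives $\delta(\Lambda_{b^{(p)}},\Lambda_{\omega'})\ge h^{3/2-o(1)}$, so $\calG b^{(p)}$ is free by Lemma~\ref{L:notfree}. This proves the claim. By symmetry, $k(\omega')\le2d+4$ as well.

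It follows that $[K_1:\QQ]\le2^{2d+4}d$ and that $y_\omega,y_{\omega'}\gg h$. Apply Theorem~\ref{T:periods}, with $H=2h$, to the two lattices used for \eqref{E:far}. It shows that $\omega$ and $\omega'$ are proportional. This contradiction proves Theorem~\ref{T:uniform}.

\section{Expressions for $1/\pi$}\label{S:pi}

This section is independent of the previous ones and has its own notation. For a polynomial or a tuple of polynomials, $\|\cdot\|$ is the sum of the absolute values of the coefficients. Consider the series
\[
F_0(Y):=\sum_{n\ge0}\binom{2n}n^2Y^n\quad\text{and}\quad F_1(Y):=\sum_{n\ge0}\binom{2n}n^2\frac{Y^n}{1-2n}
\]
in $\ZZ[\![Y]\!]$. They are $2/\pi$ times the complete elliptic integrals with parameter $16Y$, and they are linearly independent over $\CC(Y)$. The column $\mathbf F=(F_0,F_1)^t$ satisfies
\[
\mathbf F'=\Psi\mathbf F,\qquad\Psi:=\frac1{2Y}\begin{pmatrix}-1&(1-16Y)^{-1}\\-1&1\end{pmatrix}.
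\]
For a $2\times2$ matrix $Z$ of variables, define $R(Y_1,Y_2,Z):=\mathbf F(Y_1)^t\,Z\,\mathbf F(Y_2)$.

\begin{thm}\label{T:pi}
Fix $d\ge1$ and $0<\kappa\le1$. If $H$ is large enough, there is no $x=(u_1,u_2,z)\in\CC^2\times M_2(\CC)$ with
\[
[\QQ(x):\QQ]\le d,\qquad h(x)\le H,\qquad0<|u_1|,|u_2|\le e^{-\kappa H},\qquad R(x)=1/\pi.
\]
\end{thm}

The only property of $\pi$ that we use is Mahler's theorem \cite{Mah}: for each $L$ there is a $C$ such that $|g(1/\pi)|\ge(2\|g\|)^{-C}$ for all nonzero $g\in\ZZ[t]$ of degree at most $L$.

Suppose that there is a sequence of solutions $(x,H)$ with $H\to\infty$. We discard finitely many terms whenever convenient. Implied constants may depend on this sequence, and further dependence is shown by subscripts. The coordinates of $x$ have absolute value at most $e^{dH}$. By Jensen's formula, every nonzero $g\in\ZZ[Y]$ satisfies
\begin{equation}\label{E:Jensen}
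\kappa H\cdot\ord_{u_1}(g)\le\log\|g\|.
\end{equation}

\subsection{Independent coordinates}
A family of integer polynomials $g$, one for each $x$, is \textsf{small} if the degrees are bounded and $\log\|g\|\le o(H)$. Factors and resultants of small polynomials are small. A set of coordinates is \textsf{independent} if there is no subsequence along which $x$ is a zero of a small nonzero polynomial in these coordinates. By a diagonal argument, this is equivalent to the following.
\begin{itemize}
\item[$(*)$] For each $\delta$ there is an $\eps>0$ such that, for $H$ large, no nonzero integer polynomial $g$ in these coordinates with $\deg g\le\delta$ and $\log\|g\|\le\eps H$ vanishes at $x$.
\end{itemize}

The set $\{Y_1\}$ is independent by \eqref{E:Jensen}. Go through the other five coordinates, starting with $Y_2$. Add a coordinate to the set if the set stays independent. If it does not, pass to a subsequence with a small relation between that coordinate and the set. By independence, the relation involves the new coordinate, and its leading coefficient in that coordinate does not vanish at $x$.

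We end with an independent set of $m\ge1$ coordinates. Let $m'\in\{1,2\}$ be the number of these that are among $Y_1$ and $Y_2$. If $m'=1$, we take the relation $f(Y_1,Y_2)$ for $Y_2$ to be irreducible. Then $\partial f/\partial Y_2$ is nonzero at $u=(u_1,u_2)$, because its resultant with $f$ is a small nonzero polynomial in $Y_1$. Choose $\theta\ge1$ with $\theta=o(H)$ such that every one of our relations $g$ has $\log\|g\|\le\theta$.

Let $\calC(x)$ be the germ at $u$ of $\CC^2$ if $m'=2$, and of the curve $f=0$ if $m'=1$. The functions $Y_i-u_i$ with $i\le m'$ are local coordinates on it.

\begin{lemma}\label{L:equations}
Let $T\ge1$. There is a system of $O(T^m)$ homogeneous linear equations, with integer coefficients of size $e^{O(T\theta)}$, that forces a polynomial of degree at most $T$ in $(Y_1,Y_2,Z)$ to vanish at $x$. Similarly, $O(T^{m'})$ such equations force a polynomial of degree at most $T$ in $(Y_1,Y_2)$ to vanish on $\calC(x)$.
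\end{lemma}
\begin{proof}
Multiply the polynomial by the $T$-th powers of the leading coefficients of the relevant relations, and reduce modulo these relations. The remainder has degree $O(T)$ in the independent coordinates and bounded degree in the others. Require it to be zero.
\end{proof}

Fix integers $B,D\ge1$. Put $M:=\binom{D+m}m$ and $L:=MD$. Let $\mathbf v=(x^\alpha)\in\CC^M$ be the column of the values at $x$ of the monomials $X^\alpha$ of degree at most $D$ in the independent coordinates. The next lemma shows that $\mathbf v$ is very close to a subspace of low dimension that is defined over $\QQ(\pi)$.

\begin{lemma}\label{L:subspace}
There are an integer $r\ll_BD^{m-1}$, an $M\times r$ matrix $A$ of small polynomials in $\ZZ[t]$ of degree at most $L$, and a vector $w\in\CC^r$ such that
\[
|w|\le e^{dDH+o(H)}\quad\text{and}\quad|\mathbf v-A(1/\pi)w|\le e^{-BDH+o(H)}.
\]
\end{lemma}
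\begin{proof}
For a row $\mathbf p=(p_\alpha)\in\QQ[t]^M$ with entries of degree at most $D$, consider the series $\sum_\alpha p_\alpha(R)X^\alpha$. It has degree at most $2D$ in $Z$. Discard its terms of degree greater than $\lceil(B+2d)D/\kappa\rceil$ in $(Y_1,Y_2)$, and impose the $O_B(D^m)$ equations of Lemma~\ref{L:equations} on what remains. By Cramer's rule, the space $\mathcal N$ of solutions has a small basis. For $\mathbf p$ in this basis, only the discarded terms contribute at $x$, so
\begin{equation}\label{E:pv}
|\mathbf p(1/\pi)\cdot\mathbf v|\le e^{-BDH+o(H)}.
\end{equation}

Let $M-r$ be the dimension of the $\QQ(t)$-span of $\mathcal N$. This span projects injectively to some set of $M-r$ coordinates, so $\dim_\QQ\mathcal N\le(D+1)(M-r)$. We also have $\dim_\QQ\mathcal N\ge(D+1)M-O_B(D^m)$. Hence $r\ll_BD^{m-1}$.

Choose $M-r$ basis vectors that are independent over $\QQ(t)$. After reordering the coordinates, they form a matrix $(A_1\ A_2)$ with $A_1$ square and $g:=\det A_1\ne0$. Split $\mathbf v=(\mathbf v_1,\mathbf v_2)$ accordingly, and put
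\[
A:=\begin{pmatrix}-\operatorname{adj}(A_1)A_2\\g\,I_r\end{pmatrix},\qquad w:=\mathbf v_2/g(1/\pi).
\]
Mahler's theorem gives $|g(1/\pi)|\ge e^{-o(H)}$. The lemma now follows from \eqref{E:pv}.
\end{proof}

\subsection{The auxiliary function}
We now use a second term $x'=(u_1',u_2',z')$ of the sequence, with data $H'$ and $\theta'$. We choose $B$, then $D$, then $x'$, and finally $x$, each sufficiently large (or sufficiently far along the sequence) in terms of the earlier choices. In particular, $\theta'/H'$ is as small as we wish in terms of $B$ and $D$. Put
\[
\calC:=\calC(x'),\qquad S:=\lceil DH/H'\rceil,\qquad T:=\lceil2(B+d)/\kappa\rceil S.
\]
We write $\ord$ for the order of vanishing of a function on $\calC$ at $u'=(u_1',u_2')$. When $m'=1$, from now on $f$ is the relation belonging to $x'$.

We look for a nonzero row $\mathbf P$ of $M$ integer polynomials, of degree at most $S$ in $(Y_i)_{i\le m'}$ and at most $L$ in $Z$. The $r$ entries of $\mathbf P\cdot A(R)$ are polynomials of degree at most $2L$ in $Z$, with coefficients in $\ZZ[\![Y_1,Y_2]\!]$. We require that \emph{the part of degree at most $T$ of each of these coefficients vanishes on $\calC$}.

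By Lemma~\ref{L:equations}, this takes $O(rL^4T^{m'})=O_B(D^{m-1}L^4S^{m'})$ equations. There are $\gg D^mL^4S^{m'}$ unknowns, which is at least twice as many once $D$ is large. The coefficients of $A(R)$ of degree $k$ in $(Y_1,Y_2)$ are at most $32^ke^{o(H)}$. So Siegel's lemma gives a solution with
\begin{equation}\label{E:Siegel}
\log\|\mathbf P\|\ll_BS\theta'.
\end{equation}
The right-hand side is at most $\eps H$, where the choice of $x'$ makes $\eps>0$ as small as we wish.

Let $U_i$ be the solution of $U_i'=\Psi U_i$ with $U_i(u_i')=I$. It has determinant $1$, and $\mathbf F(Y)=U_i(Y)\mathbf F(u_i')$. On $\calC$, define
\[
Z(Y):=\big(U_1(Y_1)^t\big)^{-1}\,z'\,U_2(Y_2)^{-1},\qquad\text{so that}\qquad R(Y,Z(Y))=1/\pi\ \text{ identically}.
\]
Let $\partial$ be a partial derivative in the variables $Z$, of least possible order, such that $\mathbf G(Y):=(\partial\mathbf P)(Y,Z(Y))$ is not identically zero on $\calC$. It exists because some derivative of $\mathbf P$ is nonzero and involves only the local coordinates. Our auxiliary function is
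\[
\varphi:=\mathbf G\cdot\mathbf v.
\]

\begin{lemma}\label{L:Taylor}
There are positive integers $\delta_0\mid\delta_1\mid\cdots$ with $\log\delta_k\ll k$, and an integer $b\ge e^{H'}$ with $\log b\ll H'$, for which the following holds. Every Taylor coefficient of order $k$ on $\calC$ of $Y_2$, or of an entry of $Z(Y)$, lies in $\QQ(x')$, has all its conjugates bounded by $b^{k+1}$, and becomes integral after multiplication by $b^{k+1}\delta_k^2$.
\end{lemma}
\begin{proof}
Define $\Psi_k$ by $U_i^{(k)}=\Psi_kU_i$, so that $U_i=\sum_k\Psi_k(u_i')(Y-u_i')^k/k!$. By induction, $(2Y(1-16Y))^k\Psi_k/k!$ is a matrix over $\QQ[Y]$ of degree at most $k$ and norm $e^{O(k)}$. Let $\delta_k$ be the common denominator of these matrices up to index $k$. A theorem of the Chudnovskys says that $\log\delta_k\ll k$ for any system that has a solution whose entries are $G$-functions linearly independent over $\overline\QQ(Y)$; see \cite{CC} or \cite[Chapter VI]{And}. It applies here because of $\mathbf F$. Since $\det U_i=1$, this proves the lemma when $m'=2$.

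When $m'=1$, we must also substitute the expansion of $Y_2$ in powers of $Y_1-u_1'$. Let $\gamma:=(\partial f/\partial Y_2)(u')\neq0$. The substitution $Y_1=u_1'+\gamma^2s$, $Y_2=u_2'+\gamma t$ turns $f=0$ into an equation $t=g(s,t)$. Here $g$ is a polynomial in the ideal $(s,t^2)$, of bounded degree and with coefficients of height $O(H')$. Solve this recursively and use majorants. For some integer $b_1$ with $\log b_1\ll H'$, the coefficient of order $k\geq1$ in $Y_2$ has denominator dividing $b_1^k$ and conjugates bounded by $b_1^k$. The lemma follows by composition.
\end{proof}

\begin{lemma}\label{L:vanish}
We have $\ord\varphi>S$.
\end{lemma}
\begin{proof}
On the polydisc of radius $b^{-3}$ in $\calC$, we have $|Y_i|\le3e^{-\kappa H'}$, and the entries of $Z(Y)$ are at most $2b$. By the Leibniz rule and the minimality of $\partial$, the value of $\partial(\mathbf P\cdot A(R))$ at $(Y,Z(Y))$ is $\mathbf G(Y)\cdot A(1/\pi)$. Only terms of degree greater than $T$ in $(Y_1,Y_2)$ contribute to it. So on this polydisc,
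\[
|\mathbf G\cdot A(1/\pi)|\le e^{O_B(S\theta')}\sum_{k>T}(k+1)(96e^{-\kappa H'})^k\le e^{-\kappa TH'/2}\le e^{-(B+d)DH}.
\]
Lemma~\ref{L:subspace} and \eqref{E:Siegel} now give $|\varphi|\le e^{-BDH+H}$ there. By Cauchy's inequality, each Taylor coefficient $\xi$ of $\varphi$ of order at most $S$ satisfies $\log|\xi|\le-BDH+O(DH)$.

The number $\xi$ has degree at most $d^2$. By Lemma~\ref{L:Taylor},
\[
h(\xi)\le DH+\log\|\partial\mathbf P\|+O\big((S+L)H'+LS\big)=O(DH),
\]
since we may assume that $L\le H'$ and $L\le S$. If $\xi\ne0$, then Liouville's inequality gives $\log|\xi|\ge-O(DH)$. None of the constants in $O(DH)$ depends on $B$. So $\xi=0$ when $B$ is large.
\end{proof}

\subsection{The zero estimate}

\begin{lemma}\label{L:nonzero}
The function $\varphi$ is not identically zero.
\end{lemma}
\begin{proof}
Put $k':=\QQ(x')$, and in this proof let $Y$ stand for $(Y_i)_{i\le m'}$. The monomials of degree at most $L$ in the entries of $Z(Y)$ are power series over $k'$. Choose a basis $(g_l)$ of their $k'(Y)$-span in which all of these monomials have coordinates in $\OO_{k'}[Y]$. This choice does not depend on $x$, and the $g_l$ remain independent over $\CC(Y)$.

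Write $\mathbf G=\sum_l\mathbf G_lg_l$ with $\mathbf G_l\in\OO_{k'}[Y]^M$. Some $\mathbf G_l$ is nonzero. If $\varphi=0$, then $\mathbf G_l\cdot\mathbf v=0$. A nonzero coefficient of $\mathbf G_l$ then gives a nonzero polynomial over $\OO_{k'}$, of degree at most $D$ in the independent coordinates, that vanishes at $x$. Its norm $g$ from $k'$ to $\QQ$ has degree at most $dD$ and satisfies $\log\|g\|\le d\log\|\mathbf P\|+O_{D,x'}(1)$. By \eqref{E:Siegel}, this contradicts $(*)$.
\end{proof}

\begin{lemma}\label{L:minor}
There is a $W\in\ZZ[Y_1,Y_2]$, not identically zero on $\calC$, with
\[
\ord W\ge S/2,\qquad\deg W\ll_DS,\qquad\log\|W\|\ll_{B,D}S\theta'.
\]
\end{lemma}
\begin{proof}
Let $\mathbf s_1$ be the column of the products of an entry of $\mathbf v$ with a monomial of degree at most $L$ in $Z(Y)$. It has length $n:=M\binom{L+4}4$. We have $\varphi=\mathbf a\cdot\mathbf s_1$, where the row $\mathbf a$ over $\ZZ[Y_1,Y_2]$ lists the coefficients of $\partial\mathbf P$.

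Since $dZ=-\Psi(Y_1)^tZ\,dY_1-Z\Psi(Y_2)\,dY_2$, the column $\mathbf s_1$ solves an integrable linear system on $\calC$ that is regular at $u'$ and does not depend on $x$. Let $\mathcal S$ be its $n$-dimensional space of solutions. Multiply the coordinate derivations of $\calC$ by $\prod_{i=1}^22Y_i(1-16Y_i)$, and also by $\partial f/\partial Y_2$ if $m'=1$. These factors are nonzero at $u'$. The new derivations preserve $\ZZ[Y_1,Y_2]$, and they act on $\mathcal S$ through matrices over this ring.

Put $\mathcal S_0:=\{\mathbf s\in\mathcal S:\mathbf a\cdot\mathbf s=0\}$. By Lemma~\ref{L:nonzero}, we can extend $\mathbf s_1$ to a basis $\mathbf s_1,\dots,\mathbf s_\rho$ of a complement of $\mathcal S_0$. The functions $\mathbf a\cdot\mathbf s_i$ are linearly independent over $\CC$. So they have a nonzero generalized Wronskian in which each operator is a product of fewer than $\rho$ of our derivations. It equals $\det(\mathbf a_k\cdot\mathbf s_i)$, where the rows $\mathbf a_1,\dots,\mathbf a_\rho$ over $\ZZ[Y_1,Y_2]$ annihilate $\mathcal S_0$. These rows satisfy $\deg\mathbf a_k\le S+O_D(1)$ and $\log\|\mathbf a_k\|\le\log\|\mathbf P\|+O_{D,x'}(\log S)$. By Lemma~\ref{L:vanish}, the Wronskian vanishes to order at least $S-n\geq S/2$.

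Choose $n-\rho$ standard unit rows that give coordinates on $\mathcal S_0$ at the point $u'$. Let $W$ be the determinant of the matrix made of the $\mathbf a_k$ and these rows. Multiply this matrix by the fundamental matrix made of $\mathbf s_1,\dots,\mathbf s_\rho$ and a basis of $\mathcal S_0$. The product is block triangular. So on $\calC$, the polynomial $W$ is the Wronskian times a function that is nonzero at $u'$.
\end{proof}

We can now finish the proof of Theorem~\ref{T:pi}. First suppose that $m'=1$. The resultant $g\in\ZZ[Y_1]$ of $W$ and $f$ is nonzero and vanishes to order at least $S/2$ at $u_1'$. It satisfies $\log\|g\|\ll_{B,D}S\theta'$. So \eqref{E:Jensen} gives $H'\ll_{B,D}\theta'$, contrary to the choice of $x'$.

Now suppose that $m'=2$. Let $\mathfrak m$ be the logarithmic Mahler measure. For nonzero $g\in\ZZ[Y_1,Y_2]$, we have $0\le\mathfrak m(g)\le\log\|g\|\le\mathfrak m(g)+2\deg g$. The functions $\ord$ and $\deg+\,\mathfrak m/\theta'$ are additive on products. So by Lemma~\ref{L:minor}, some irreducible factor $W_1$ of $W$ satisfies
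\[
k:=\ord W_1\ge1,\qquad\deg W_1\ll_{B,D}k,\qquad\log\|W_1\|\ll_{B,D}k\theta'.
\]
If $k=1$, this contradicts $(*)$ for $x'$. If $k\ge2$, then $W_1$ involves $Y_2$, since an irreducible polynomial in one variable has simple roots. The resultant $g\in\ZZ[Y_1]$ of $W_1$ and $\partial W_1/\partial Y_2$ is then nonzero, and $\log\|g\|\ll_{B,D}k^2\theta'$. Its order at $u_1'$ is at least the intersection multiplicity of the two curves at $u'$, which is at least $k(k-1)$. Again \eqref{E:Jensen} gives $H'\ll_{B,D}\theta'$. This contradiction proves Theorem~\ref{T:pi}.

\section{Proof of Theorem~\ref{T:periods}}\label{S:periods}

Put $n:=[\Omega':\Omega]$. Let $\omega$ and $\omega'$ be shortest vectors of $\Omega$ and $\Omega'$, and suppose that they are not proportional. Call an algebraic number \textsf{controlled} if its degree is $O_d(1)$ and its height is $O(H)$.

Write $\Omega=\omega(\ZZ\tau+\ZZ)$. Let $\wp$ be its Weierstrass function, and let $\eta$ be its quasi-period map, extended $\QQ$-linearly. Let $e_1$, $e_2$ and $e_3$ be the values of $\wp$ at $\omega/2$, $\omega(1+\tau)/2$ and $\omega\tau/2$. Define $u$ by $16u=(e_2-e_3)/(e_1-e_3)$. This is Legendre's function of $\tau$, so $u$ is controlled, and $0<|u|\le2e^{-\pi y(\Omega)}$ when $H$ is large. For a suitable square root $a$ of $e_1-e_3$, we have the classical formulas
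\begin{equation}\label{E:classical}
\omega=\pi F_0(u)/a\quad\text{and}\quad\eta(\omega)=\pi aF_1(u)-e_1\omega.
\end{equation}
Define $\wp'$, $\eta'$, $e_i'$, $u'$ and $a'$ in the same way for $(\Omega',\omega')$; here primes do not denote derivatives. Scale both lattices by a common factor so that $a=1$. Then each $e_i$ lies in $\frac13(\ZZ+\ZZ u)$, with absolutely bounded coefficients.

For $1\le k\le3$, put $\sigma_k:=\sum\wp(T)^k$, where the sum is over the nonzero $T\in\Omega'/\Omega$. These numbers have degree $O_d(1)$ by our hypothesis on the isogeny. The division polynomials show that a fixed integer multiple of $n^2\wp(T)$ is integral over $\ZZ[u]$. For any lattice with shortest vector of length $\rho$, the $n$-torsion values of the Weierstrass function are $\ll n^2\rho^{-2}\ll n^2\max_i|e_i|$. So at each infinite place $v$, we have $|\wp(T)|_v\ll n^2\max\{1,|u|_v\}$. Hence the $\sigma_k$ are controlled.

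Now use the identity $\wp'(z)=\sum_{T\in\Omega'/\Omega}\wp(z+T)-\sigma_1$. Its expansion at $z=0$ expresses the invariants $g_2$ and $g_3$ of $\Omega'$ as fixed polynomials in $u$, $n$ and the $\sigma_k$. So $e_1'$, $u'$ and $a'$ are controlled. Integrating the identity along periods gives $\eta'(\xi)=n\eta(\xi)+\sigma_1\xi$ for $\xi\in\Omega$, and hence for all $\xi\in\QQ\Omega$.

By Legendre's relation, $\eta(\omega)\omega'-\eta(\omega')\omega=2\pi i\,s$, where $s\in\frac1n\ZZ$ is, up to sign, the determinant of $(\omega,\omega')$ in a basis of $\Omega$. We have $s\ne0$ by assumption. Since $|\omega'|\le|\omega|$, we also have $|s|\le1/y(\Omega)\le1$. So $s$ is controlled, and
\[
\frac1\pi=\frac1{2is}\left(\frac{\eta(\omega)}\pi\cdot\frac{\omega'}\pi-\frac1n\cdot\frac\omega\pi\cdot\frac{\eta'(\omega')}\pi+\frac{\sigma_1}n\cdot\frac\omega\pi\cdot\frac{\omega'}\pi\right).
\]
By \eqref{E:classical} for both lattices, the right-hand side is $R(u,u',z)$ for a matrix $z$ with controlled entries. We have $0<|u|,|u'|\le2e^{-\pi\kappa H}$. For large $H$, this contradicts Theorem~\ref{T:pi}, applied with suitable $d$ and $\kappa$ and with a constant multiple of $H$. This proves Theorem~\ref{T:periods}.

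\begin{thebibliography}{Zyw}
\bibitem[And]{And} Y. Andr\'e, \emph{$G$-functions and geometry}, Aspects of Mathematics E13, Vieweg, 1989.
\bibitem[BD]{BD} B. S. Banwait and M. Derickx, \emph{Towards strong uniformity for isogenies of prime degree}, arXiv:2302.08350.
\bibitem[Beu]{Beu} F. Beukers, \emph{Algebraic values of $G$-functions}, J. Reine Angew. Math. \textbf{434} (1993), 45--65.
\bibitem[BP1]{BP1} Yu. Bilu and P. Parent, \emph{Runge's method and modular curves}, Int. Math. Res. Not. (2011), no.~9, 1997--2027.
\bibitem[BP2]{BP2} Yu. Bilu and P. Parent, \emph{Serre's uniformity problem in the split Cartan case}, Ann. of Math. \textbf{173} (2011), 569--584.
\bibitem[CT]{CT} A. Cadoret and A. Tamagawa, \emph{A uniform open image theorem for $\ell$-adic representations, II}, Duke Math. J. \textbf{162} (2013), 2301--2344.
\bibitem[CC]{CC} D. V. Chudnovsky and G. V. Chudnovsky, \emph{Applications of Pad\'e approximations to Diophantine inequalities in values of $G$-functions}, Lecture Notes in Math. 1135, Springer, 1985, 9--51.
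\bibitem[CP]{CP} P. L. Clark and P. Pollack, \emph{Pursuing polynomial bounds on torsion}, arXiv:1705.10401.
\bibitem[Fal]{Fal} G. Faltings, \emph{Diophantine approximation on abelian varieties}, Ann. of Math. \textbf{133} (1991), 549--576.
\bibitem[GR]{GR} \'E. Gaudron and G. R\'emond, \emph{Th\'eor\`eme des p\'eriodes et degr\'es minimaux d'isog\'enies}, Comment. Math. Helv. \textbf{89} (2014), 343--403.
\bibitem[HS]{HS} M. Hindry and J. H. Silverman, \emph{Sur le nombre de points de torsion rationnels sur une courbe elliptique}, C. R. Acad. Sci. Paris S\'er. I \textbf{329} (1999), 97--100.
\bibitem[KL]{KL} D. S. Kubert and S. Lang, \emph{Modular units}, Grundlehren Math. Wiss. 244, Springer, 1981.
\bibitem[Lar]{Lar} H. Larcher, \emph{The cusp amplitudes of the congruence subgroups of the classical modular group}, Illinois J. Math. \textbf{26} (1982), 164--172.
\bibitem[Lom]{Lom} D. Lombardo, \emph{Bounds for Serre's open image theorem for elliptic curves over number fields}, Algebra Number Theory \textbf{9} (2015), 2347--2395; arXiv:1403.3813.
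\bibitem[Mah]{Mah} K. Mahler, \emph{Zur Approximation der Exponentialfunktion und des Logarithmus, II}, J. Reine Angew. Math. \textbf{166} (1932), 137--150.
\bibitem[NT]{NT} Y. Nakkajima and Y. Taguchi, \emph{A generalization of the Chowla--Selberg formula}, J. Reine Angew. Math. \textbf{419} (1991), 119--124.
\bibitem[Paz]{Paz} F. Pazuki, \emph{Modular invariants and isogenies}, Int. J. Number Theory \textbf{15} (2019), 569--584.
\bibitem[Sil]{Sil} J. H. Silverman, \emph{Advanced topics in the arithmetic of elliptic curves}, Graduate Texts in Math. 151, Springer, 1994.
\bibitem[Zyw]{Zyw} D. Zywina, \emph{Improved bounds for integral points on modular curves using Runge's method}, arXiv:2403.14904.
\end{thebibliography}
\end{document}
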